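# The size of $L(1,\chi)$ and the width of the zero-free region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander and Iwaniec bounded $L(1,\chi)$ in terms of an exceptional real zero. Such zeros were excluded in 2026, and the best bounds now come from Littlewood's argument applied to a zero-free half-plane. We sharpen those bounds for every half-plane. Under GRH we lower the second-order constant of Lamzouri, Li and Soundararajan from $\frac12-\log2$ to $-\frac12$. We show that a large value of $\operatorname{Re}L'/L(1,\chi)$ forces $L(1,\chi)$ to be small, which gains a factor $27$ in the upper bound for $L'(1,\chi)$ for real $\chi$. We also extend Littlewood's leading constant to zero-free regions of general shape.

## 1. Introduction

Throughout, $\chi$ is a primitive character of conductor $q\ge3$, $\gamma$ is Euler's constant, $s=\sigma+it$, and
$$\ell=\log\log q,\qquad \mathcal L=L'(1,\chi)/L(1,\chi).$$

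### Previous results

Let $\chi$ be real, and let $\beta$ be a real zero of $L(s,\chi)$ with $\eta=1/((1-\beta)\log q)\ge3$. Friedlander and Iwaniec [FI] proved
$$L(1,\chi)\ll(1-\beta)(\log q)^2/\log\eta. \tag{1}$$
Their main theorem follows: if $1-\beta\ll\ell(\log q)^{-3}$, then $L(1,\chi)\ll1/\log q$. In effect, (1) is an upper bound for $L'(1,\chi)$. Inserting [TT, Proposition 3.5] in their proof replaces $\log\eta$ by $(\log\eta/\log\log\eta)^2$.

In 2026 OpenAI proved that $1-\beta\gg1/\log q$ ([O1]; see [Gr] for another proof). So the main theorem of [FI] is now vacuous for large $q$. A second preprint [O2, Theorem 1.1] gives much more:

> **(Q)** No Dirichlet $L$-function has a zero with $\sigma>7/8$.

A further preprint, reported in [Ba, §1.1], claims $0.8749$ in place of $7/8$.

If $L(s,\chi)\neq0$ for $\sigma>\Theta$, Littlewood's argument [Li] gives
$$|L(1,\chi)|\le(a+o(1))e^\gamma\ell,\qquad |L(1,\chi)|^{-1}\le(a+o(1))\frac{6e^\gamma}{\pi^2}\ell \tag{2}$$
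with $a=1/(1-\Theta)$. It also gives $|\mathcal L|\le(a+o(1))\ell$, and hence
$$|L'(1,\chi)|\le(a^2+o(1))e^\gamma\ell^2. \tag{3}$$
Combined with (Q), these supersede (1). They are the best unconditional bounds I know.

Under GRH, Lamzouri, Li and Soundararajan [LLS, Theorem 1.5] proved an explicit form of
$$\max\Big(|L(1,\chi)|,\ \frac{\pi^2}{6|L(1,\chi)|}\Big)\le2e^\gamma\big(\ell+\tfrac12-\log2+o(1)\big). \tag{4}$$
Also under GRH, Chirre, Hagen and Simonič [CHS] proved $|\mathcal L|\le2\ell-0.4989+o(1)$. The preprint [R] gives GRH bounds for residues of Dedekind zeta functions; I have not compared its lower-order terms with those below.

### New results

Fix $\Theta\in[\frac12,1)$, and put $\delta=1-\Theta$,
$$\nu=\begin{cases}1,&\Theta=\frac12,\\ \frac12,&\frac12<\Theta\le\frac56,\\ \frac1{6\Theta-3},&\frac56<\Theta<1,\end{cases}\qquad\quad Y=\frac{\ell+\log(2\nu\delta)-\frac12}{\delta}.$$

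**Theorem 1.** *Suppose that $L(s,\chi)\ne0$ for $\sigma>\Theta$. As $q\to\infty$, the following hold uniformly in $\chi$.*

*(a) $|\mathcal L|\le Y-\gamma+o(1)$.*

*(b) $|L(1,\chi)|\le e^\gamma Y+o(1)$ and $|L(1,\chi)|^{-1}\le 6\pi^{-2}e^\gamma Y+o(1)$.*

*(c) With $\Delta=Y+\gamma-\operatorname{Re}\mathcal L$,*
$$|L(1,\chi)|\le\frac{e^\gamma}{4Y}\big(\Delta^2+o(\Delta)+O(1)\big).$$

*(d) If $\chi$ is real, then $L'(1,\chi)\le(\frac1{27}+o(1))e^\gamma Y^2$.*

Part (c) replaces the main theorem of [FI] by a statement that needs no exceptional zero. Indeed
$$\operatorname{Re}\mathcal L=\sum_\rho\operatorname{Re}\frac1{1-\rho}-\frac12\log q+O(1),$$
where the sum is over the nontrivial zeros, so $\operatorname{Re}\mathcal L$ plays the role of $1/(1-\beta)$. If it comes within $O(1)$ of the bound in (a), then $L(1,\chi)\ll1/\ell$, the least order allowed by (b). Part (d) improves the upper bound in (3) by a factor $27$.

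**Corollary.** *By (Q), every primitive $\chi$ of sufficiently large conductor satisfies*
$$\frac{\pi^2}{48e^\gamma(\ell-2.69)}\le|L(1,\chi)|\le8e^\gamma(\ell-2.69).$$
*If also $\chi$ is real and $L'(1,\chi)\ge0$, then $L(1,\chi)\le2e^\gamma(\ell-2.55)$.*

*Under GRH, (4) holds with $\frac12-\log2=-0.193\ldots$ replaced by $-\frac12$, and $|\mathcal L|\le2\ell-1-\gamma+o(1)$.*

The second theorem uses only zeros of bounded height. Let $\Omega$ be a bounded Jordan domain in the strip $0<\sigma<1$, with piecewise smooth boundary. Suppose that $\partial\Omega$ meets the line $\sigma=1$ in a segment $I$ having $1$ in its interior. Let $\omega$ be the harmonic measure of $\partial\Omega\setminus I$ in $\Omega$. It extends across $I$ by reflection, and we put
$$a(\Omega)=-\frac{\partial\omega}{\partial\sigma}(1)>0.$$

**Theorem 2.** *Fix $\Omega$ and an open set $U\supset\overline\Omega$. If $L(s,\chi)$ has no zero in $U$, then, uniformly as $q\to\infty$,*
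$$L(1,\chi)\sim\prod_{p\le(\log q)^{a(\Omega)}}\Big(1-\frac{\chi(p)}p\Big)^{-1}. \tag{5}$$
*Hence (2) holds with $a=a(\Omega)$. In particular, for fixed $0<r\le\frac12$:*

*(i) If there is no zero in $|s-1|<r$, then (2) holds with $a=4/(\pi r)$.*

*(ii) If there is no zero in $\sigma>\Theta$ and none in $|s-\Theta|<r$, then (2) holds with some $a=a(\Theta,r)<1/(1-\Theta)$.*

The usual approximation by a short Euler product, as in [GS], needs a zero-free rectangle whose height grows with $q$. By (ii), the leading constant $8$ can be approached only by characters having a zero that tends to the real point $7/8$.

**Scope.** Theorems 1 and 2 do not depend on any 2026 preprint. I have not verified (Q), and I use it only in the first half of the Corollary and in Proposition 7. I do not enlarge the zero-free half-plane. For unrestricted $\chi$, the gain over (2) is in the second-order term. The gains in Theorem 1(c), 1(d) and Theorem 2 are in the leading term.

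**Sources of ideas.** Optimizing the weight in the explicit formula follows [LLS] and [CMQR]. Using subconvexity and Jensen's formula to reduce the contribution of the zeros follows Heath-Brown [HB]. Our weight solves the resulting extremal problem exactly among nonnegative weights (Proposition 6).

## 2. Standard facts

Write $\mathfrak q=q(|t|+2)$. Zeros are written $\rho=\beta+i\tau$ and counted with multiplicity. Implied constants may depend on $\Theta$. For (S1)–(S4), see [MV, Chapters 6, 10 and 12].

**(S1)** There are $O(\log\mathfrak q)$ nontrivial zeros with $|\tau-t|\le1$. For $-1\le\sigma\le2$,
$$\frac{L'}L(s,\chi)=\sum_{|\rho-s|\le1}\frac1{s-\rho}+O(\log\mathfrak q),$$
where trivial zeros are included.

**(S2)** We have $L(s,\chi)\ll\mathfrak q$ for $\sigma\ge0$. For $0\le\sigma\le\frac12$, the functional equation gives $|L(s,\chi)|\ll\mathfrak q^{1/2-\sigma}|L(1-\sigma+it,\chi)|$.

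**(S3)** If $f\in C^2$ has compact support in $(0,\infty)$, then
$$\sum_n\frac{\Lambda(n)\chi(n)}nf(\log n)=-\sum_\rho\int f(u)e^{(\rho-1)u}\,du,$$
where trivial zeros are included.

**(S4)** For $u\ge1$,
$$\sum_{n\le e^u}\frac{\Lambda(n)}n=u-\gamma+O(u^{-2}),\qquad\sum_{2\le n\le e^u}\frac{\Lambda(n)}{n\log n}=\log u+\gamma+O(u^{-2}).$$

We also use the Weyl bound of Petrow and Young [PY]: for every primitive $\chi$,
$$L(\tfrac12+it,\chi)\ll_\varepsilon\mathfrak q^{1/6+\varepsilon}. \tag{6}$$

In §§3–5 we assume that $L(s,\chi)\neq0$ for $\sigma>\Theta$ and that $q$ is large. We put
$$X=\frac{\log(2\nu\delta\log q)}\delta=Y+\frac1{2\delta},\qquad \kappa(t)=\frac{8\delta^3}{(\delta^2+t^2)^2}.$$
Note that $\int_{\mathbb R}\kappa=4\pi$ and $|\kappa'/\kappa|\le2/\delta$.

## 3. Zeros near the line $\sigma=\Theta$

**Lemma 3.** *For all sufficiently small fixed $h,\varepsilon>0$,*
$$|\log L(s,\chi)|\le\varepsilon\log\mathfrak q+O_\varepsilon(1)\qquad(\sigma\ge\Theta+\varepsilon), \tag{7}$$
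$$L(s,\chi)\ll_{h,\varepsilon}q^{\nu h+\varepsilon}|s+2|\qquad(\sigma\ge\Theta-h). \tag{8}$$

*Proof.* The bound (7) is trivial for $\sigma\ge2$. Otherwise we follow Littlewood and use discs centred at $2+it$. By (S2) and the Borel–Carathéodory theorem, $\log L\ll_\varepsilon\log\mathfrak q$ on the disc of radius $2-\Theta-\varepsilon/2$. On the disc of radius $\frac12$, $\log L$ is bounded. The three circles theorem then gives $\log L\ll_\varepsilon(\log\mathfrak q)^b$, with $b=b(\varepsilon,\Theta)<1$, on the disc of radius $2-\Theta-\varepsilon$. This proves (7).

By (7), (S2) and the Phragmén–Lindelöf principle, $L(s,\chi)\ll_\varepsilon\mathfrak q^\varepsilon$ for $\sigma\ge\Theta$ and every $\varepsilon>0$. Next, there is $\sigma_0\in[0,\Theta)$ with
$$L(\sigma_0+it,\chi)\ll_\varepsilon\mathfrak q^{\nu(\Theta-\sigma_0)+\varepsilon}.$$
For $\Theta=\frac12$ take $\sigma_0=0$, and for $\frac12<\Theta\le\frac56$ take $\sigma_0=1-\Theta$. In both cases the bound follows from (S2). For $\Theta>\frac56$ take $\sigma_0=\frac12$ and use (6).

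Phragmén–Lindelöf now gives $L(s,\chi)\ll_\varepsilon\mathfrak q^{\nu(\Theta-\sigma)+\varepsilon}$ for $\sigma_0\le\sigma\le\Theta$, and (8) follows. ∎

**Lemma 4.** *Summing over the nontrivial zeros,*
$$\sum_\rho e^{-(\Theta-\beta)X}\kappa(\tau)\le(2\nu+o(1))\log q.$$

*Proof.* Fix a small $h>0$, and put $\alpha=\Theta-h$ and $\varepsilon=h^2$. By (8), for a suitable $C=C(h,\Theta)$ the function
$$g(s)=\frac{L(s,\chi)}{Cq^{\nu h+\varepsilon}(s+2)}$$
satisfies $|g|\le1$ on $\sigma\ge\alpha$.

Let $\rho^*$ be the reflection of $\rho$ in the line $\sigma=\alpha$. By Schwarz's lemma, $|g(s)|\le\prod|s-\rho|/|s-\rho^*|$, where the product is over any finite collection of zeros with $\beta>\alpha$. Taking $s=\Theta+h+it$ and using (7), we get
$$\sum_{\beta>\alpha}\log\Big|\frac{s-\rho^*}{s-\rho}\Big|\le(\nu h+2h^2)\log q+O_h(\log(|t|+2)). \tag{9}$$

Put $y=\beta-\alpha\in(0,h]$. The summand in (9) equals
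$$\int_{2h-y}^{2h+y}\frac{x\,dx}{x^2+(t-\tau)^2}\ \ge0.$$
Its integral over $|t-\tau|\le\sqrt h$ is at least $4y\arctan\frac1{3\sqrt h}\ge2y(\pi-6\sqrt h)$. On that range, $\kappa(t)\ge e^{-2\sqrt h/\delta}\kappa(\tau)$.

Multiply (9) by $\kappa(t)/(2\pi h)$ and integrate over $\mathbb R$. This gives
$$\sum_{\beta>\alpha}\frac{\beta-\alpha}h\,\kappa(\tau)\le\big(2\nu+O(\sqrt h)\big)\log q+O_h(1).$$
By convexity of the exponential, $e^{-(\Theta-\beta)X}\le\max(\beta-\alpha,0)/h+e^{-hX}$ for all $\beta\le\Theta$. Also $\sum_\rho\kappa(\tau)\ll\log q$ by (S1). The lemma follows on letting $q\to\infty$ and then $h\to0$. ∎

## 4. The weight

Define
$$\phi(v)=\begin{cases}e^{2\delta v}(1-2\delta v+2\delta^2v^2),&v\le0,\\1,&v\ge0.\end{cases}$$
For $v\le0$ we have $\phi'(v)=4\delta^3v^2e^{2\delta v}$. So $\phi$ is $C^2$ and increases from $0$ to $1$. Integration by parts gives
$$\int_{-\infty}^0\phi=\frac3{2\delta},\qquad K(z):=\int_{\mathbb R}\phi(v)e^{-zv}dv=\frac{8\delta^3}{z(2\delta-z)^3}\quad(0<\operatorname{Re}z<2\delta). \tag{10}$$
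In particular $|K(\delta+it)|=\kappa(t)$.

Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. Put
$$w(u)=1-\psi(u/X)\,\phi(u-X).$$
Then $w$ is nonincreasing, equals $1$ for $u\le X/4$, and vanishes for $u\ge X$. For $j=0,1$ let
$$S_j=\sum_{n\ge2}\frac{\Lambda(n)\chi(n)}{n(\log n)^j}w(\log n),\qquad M_j=\sum_{n\ge2}\frac{\Lambda(n)}{n(\log n)^j}w(\log n).$$
Define $E_0$ and $E_1$ by
$$-\mathcal L=S_0+E_0,\qquad\log L(1,\chi)=S_1+E_1.$$

**Lemma 5.** *We have*
$$|E_0|\le\frac1\delta+o(1),\qquad E_1=\frac{E_0}X+O(X^{-2}), \tag{11}$$
$$M_0+\frac1\delta=Y-\gamma+O(X^{-2}),\qquad M_1+\frac1{\delta X}=\gamma+\log Y+O(X^{-2}). \tag{12}$$

*Proof.* Let $f_j(u)=(X/u)^j(1-w(u))$, with $f_j(u)=0$ for $u\le X/4$. For $\operatorname{Re}z>0$ let $H_j(z)=\int f_j(u)e^{-zu}du$.

Apply (S3) to $f_j(u)e^{-\varepsilon u}(1-\psi(u/R))$. Let $R\to\infty$ and then $\varepsilon\to0$. Since $\operatorname{Re}(1-\rho)\ge\delta$, two integrations by parts bound the term of $\rho$ by $O(|1-\rho|^{-2})$, uniformly in $R\ge1$ and $\varepsilon\le1$. Dominated convergence therefore gives
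$$X^jE_j=-\sum_\rho H_j(1-\rho), \tag{13}$$
with trivial zeros included.

Now $f_j(X+v)=\phi(v)m_j(v/X)$, where $m_j(y)=\psi(1+y)(1+y)^{-j}$. The function $m_j$ is smooth with bounded derivatives, and $m_j(0)=1$. Hence $f_j(X+v)-\phi(v)$ and its first two derivatives are
$$\ll X^{-1}(1+|v|)^3\min(1,e^{2\delta v}).$$
Integrating by parts twice, we obtain
$$H_j(z)=e^{-zX}\big(K(z)+O(X^{-1}|z|^{-2})\big)\qquad(\delta\le\operatorname{Re}z\le\tfrac32\delta).$$
For $\operatorname{Re}z>\frac32\delta$ we have instead
$$|H_j(z)|\le|z|^{-2}\int_{X/4}^\infty|f_j''(u)|e^{-3\delta u/2}du\ll|z|^{-2}e^{-3\delta X/2}.$$

By (S1), $\sum_\rho|1-\rho|^{-2}\ll\log q$. Also $e^{-\delta X}\log q=1/(2\nu\delta)$. So (13) gives, for both $j=0$ and $j=1$,
$$X^jE_j=Z+O(1/X),\qquad Z=-\sum_{\beta\ge1-3\delta/2}e^{(\rho-1)X}K(1-\rho).$$
Only nontrivial zeros occur in $Z$. The function $K'/K$ is bounded for $\delta\le\operatorname{Re}z\le\frac32\delta$, so in this sum
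$$|K(1-\rho)|=\kappa(\tau)\big(1+O(\Theta-\beta)\big).$$
Since $(\Theta-\beta)e^{-(\Theta-\beta)X}\le1/X$, Lemma 4 yields
$$|Z|\le e^{-\delta X}(2\nu+o(1))\log q=\frac1\delta+o(1).$$
This proves (11).

The measure $-w'(u)\,du$ is a probability measure on $[X/4,X]$. By (10), its mean is $X-\frac3{2\delta}+O(X^{-2})$. Its second moment about $X$ is at most $2\int_{-\infty}^0|v|\phi(v)\,dv\ll1$. Integrating (S4) against it gives
$$M_0=X-\frac3{2\delta}-\gamma+O(X^{-2}),\qquad M_1=\gamma+\log X-\frac3{2\delta X}+O(X^{-2}).$$
Since $Y=X-\frac1{2\delta}$, this is (12). ∎

## 5. Proof of Theorem 1 and the Corollary

**(a)** We have $|\mathcal L|\le M_0+|E_0|$. Apply Lemma 5.

**(b)** By Lemma 5,
$$\log|L(1,\chi)|\le M_1+|E_1|\le\gamma+\log Y+o(1/Y).$$
This gives the first bound.

For the second, note that
$$\operatorname{Re}S_1+M_1=\sum_{n\ge2}\frac{\Lambda(n)(1+\operatorname{Re}\chi(n))}{n\log n}w(\log n)$$
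has nonnegative terms. Keep only the terms $n=p^k\le e^{X/4}$ with $p\le e^{X/8}$, for which $w(\log n)=1$. Completing the sums over $k$ costs $O(e^{-X/8})$. Therefore
$$\operatorname{Re}S_1+M_1\ge-\sum_{p\le e^{X/8}}\log\Big(\Big(1-\frac1p\Big)\Big|1-\frac{\chi(p)}p\Big|\Big)-O(e^{-X/8})\ge\log\zeta(2)-O(e^{-X/8}).$$
With Lemma 5 this gives $-\log|L(1,\chi)|\le\gamma+\log Y-\log\zeta(2)+o(1/Y)$, as required.

**(c)** Let $1\le A\le X$, and put $k(u)=1/u-1/A$. By (11),
$$\log|L(1,\chi)|+\frac{\operatorname{Re}\mathcal L}A\le\sum_{n\ge2}\frac{\Lambda(n)}nw(\log n)|k(\log n)|+\Big(\frac1\delta+o(1)\Big)\Big(\frac1A-\frac1X\Big)+O(X^{-2}).$$
Write $|k|=2\max(k,0)-k$, and use $w\le1$ and (S4). The sum over $n$ is then at most
$$2\Big(\log A+\gamma-1+\frac\gamma A\Big)-M_1+\frac{M_0}A+O(A^{-2}).$$
Inserting (12), we obtain, uniformly in $A$,
$$\log|L(1,\chi)|\le\gamma+\log\frac{A^2}Y+\frac\Delta A-2+o(A^{-1})+O(A^{-2}).$$
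By (a), $2\gamma-o(1)\le\Delta\le2Y+o(1)$. So we may take $A=\max(1,\Delta/2)$, which is at most $X$. Then $\Delta/A\le2$, and
$$|L(1,\chi)|\le\frac{e^\gamma}Y\big(A^2+o(A)+O(1)\big).$$
This proves (c).

**(d)** For real $\chi$ we have $L(1,\chi)>0$ and $L'(1,\chi)=L(1,\chi)(Y+\gamma-\Delta)$. So we may assume $\Delta\le Y+\gamma$. Apply (c) together with the inequality $\Delta^2(Y+\gamma-\Delta)\le\frac4{27}(Y+\gamma)^3$. ∎

**Proof of the Corollary.** For $\Theta=\frac78$ we have $\nu=\frac49$, so
$$Y=8(\ell-\log9-\tfrac12)=8(\ell-2.697\ldots).$$
The two-sided bound follows from (b). If $\chi$ is real and $L'(1,\chi)\ge0$, then $\Delta\le Y+\gamma$, and (c) gives
$$L(1,\chi)\le\tfrac14e^\gamma(Y+2\gamma)+o(1)=2e^\gamma(\ell-2.552\ldots)+o(1).$$
For $\Theta=\frac12$ we have $Y=2\ell-1$, and the GRH statements follow from (a) and (b). ∎

## 6. Proof of Theorem 2

Put $a=a(\Omega)$ and $f=-L'/L$. By (S1), $f\ll\log q=e^\ell$ on a fixed neighbourhood of $\overline\Omega$. Also $f\ll\ell$ for $\sigma\ge1+1/\ell$. The two constants theorem gives
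$$f(s+1/\ell)\ll\ell\,e^{\ell\omega(s)}\qquad(s\in\Omega).$$

Let $G_\chi(z)=\ell^{-1}f(1+z/\ell)$. Near $s=1$ we have $\omega(s)=a(1-\sigma)+O(|s-1|^2)$. So there is a constant $C$ such that, on any given compact set and for all large $q$,
$$|G_\chi(z)|\le C\exp\big(a\max(1-\operatorname{Re}z,0)\big). \tag{14}$$

For $\operatorname{Re}z>0$, the function $G_\chi$ is the Laplace transform of the measure $\mu_\chi$ that has mass $\Lambda(n)\chi(n)/(n\ell)$ at each point $(\log n)/\ell$. By Mertens' theorem,
$$|\mu_\chi|([u_1,u_2])\le u_2-u_1+O(1/\ell)\qquad(0\le u_1\le u_2). \tag{15}$$

It suffices to show that every sequence of characters satisfying the hypothesis, with $q\to\infty$, has a subsequence along which (5) holds. By Montel's theorem and (15), we may pass to a subsequence with two properties:

- $G_\chi\to G$ locally uniformly, where $G$ is entire and satisfies (14) everywhere.
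- $\mu_\chi\to b(u)\,du$ vaguely on $[0,\infty)$, where $|b|\le1$.

By (15), the second convergence extends to bounded, piecewise continuous test functions of exponential decay. In particular $G(z)=\int_0^\infty b(u)e^{-zu}du$ for $\operatorname{Re}z>0$.

For $u>a$, the bound (14) lets us move the line of integration to $\operatorname{Re}z=-\infty$, giving
$$\int_0^u(u-v)b(v)\,dv=\frac1{2\pi i}\int_{(1)}G(z)\frac{e^{zu}}{z^2}\,dz=G(0)u+G'(0).$$
The left side is thus linear for $u>a$. Hence $b=0$ almost everywhere on $(a,\infty)$.

Next, $\log L(1,\chi)=\log L(1+1/\ell,\chi)+\int_0^1G_\chi(z)\,dz$. It follows that
$$\log L(1,\chi)-\sum_{2\le n\le e^{a\ell}}\frac{\Lambda(n)\chi(n)}{n\log n}=\int\frac{e^{-u}-\mathbf 1_{u\le a}}u\,d\mu_\chi(u)+\int_0^1G_\chi(z)\,dz.$$
The right side tends to
$$\int_0^a\frac{e^{-u}-1}ub(u)\,du+\int_0^a\frac{1-e^{-u}}ub(u)\,du=0.$$
The sum over $n$ differs by $o(1)$ from the logarithm of the product in (5). This proves (5), and Mertens' product formula then gives (2).

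**(i)** For the left half-disc with centre $1$ and radius $r'<r$, we have $\omega(1-x)=\frac4\pi\arctan(x/r')$ for $0<x<r'$. So $a(\Omega)=4/(\pi r')$. Let $r'\to r$.

**(ii)** We may assume $r<\delta$. For $0<\varepsilon\le r/4$, let $\Omega$ be the union of the disc $|s-\Theta|<r/2$ and the rectangle $\Theta+\varepsilon<\sigma<1$, $|t|<1/\varepsilon$.

Let $\omega_1$ be the harmonic measure of the boundary arc on which $\sigma\le\Theta-r/4$. Let $\omega_2$ be that of the two horizontal sides. Comparing boundary values gives
$$\omega\le\frac{1-\sigma}{\delta-\varepsilon}-\frac r{4\delta}\,\omega_1+\omega_2.$$
All terms vanish on $I$, so their inward normal derivatives at $1$ satisfy the same inequality.

The derivative of $\omega_1$ is positive, and it increases as $\varepsilon$ decreases, by domain monotonicity. Comparison with the rectangle $0<\sigma<1$, $|t|<1/\varepsilon$ bounds the derivative of $\omega_2$ by $\sum_{k\text{ odd}}4/\cosh(k\pi/\varepsilon)$, which tends to $0$. Hence $a(\Omega)<1/\delta$ for small $\varepsilon$. ∎

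## 7. Sharpness

Let $\varphi$ be real and continuous, with $\int_0^\infty|1-\varphi|<\infty$. Suppose that $F(v)=e^{-v}\varphi(v)$ and $\widehat F(t)=\int F(v)e^{-itv}dv$ are integrable. Put
$$N=\frac1{2\pi}\int|\widehat F|,\qquad J=\int\big(|1-\varphi(v)|-\mathbf 1_{v<0}\big)dv,\qquad c(\varphi)=1+\log N+J.$$

If $\varphi(\delta v)$ replaces $\phi(v)$ in §4, the main terms from the primes and from the zeros become $X+J/\delta-\gamma$ and $\nu Ne^{-\delta X}\log q$. Optimizing $X$ replaces $Y$ by $(\ell+\log(\nu\delta)+c(\varphi))/\delta$.

Under GRH, the classical weight $1-n/x$ corresponds to $\varphi=\min(1,e^{2v})$. It has $c=\frac12$, which is the constant in (4). Our weight has $N=2$ and $J=-\frac32$, so $c=\log2-\frac12$.

**Proposition 6.** *If the weight $1-\varphi$ is nonnegative, then $c(\varphi)\ge\log2-\frac12=0.1931\ldots$. Without a sign condition, $c(\varphi)\ge\frac12(\log\frac8\pi-\gamma)=0.1787\ldots$.*

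Thus our weight is optimal among nonnegative weights, and no weight lowers $c$ by more than $0.015$.

*Proof.* Replacing $\varphi(v)$ by $\varphi(v-v_0)$ multiplies $N$ by $e^{-v_0}$ and adds $v_0$ to $J$. So we may prescribe $N$ without changing $c$.

First take $N=2$. By Fourier inversion,
$$2\int_{-\infty}^0\varphi-\varphi(0)=\frac1{2\pi}\int\widehat F(t)\frac{1-it}{1+it}\,dt\le2.$$
If $\varphi(0)\le1$, this gives $J\ge-\int_{-\infty}^0\varphi\ge-\frac32$. The first claim follows.

Now take $N=\sqrt{8/\pi}$, and let $k_\varepsilon(v)=\exp(-\varepsilon e^{2v})\cos(e^{2v})$. With $z=(1+it)/2$ and $\theta=\arctan(1/\varepsilon)$,
$$\int k_\varepsilon(v)e^{(1+it)v}dv=\tfrac12\Gamma(z)(1+\varepsilon^2)^{-z/2}\cos(\theta z).$$
Here $|\Gamma(z)|^2=\pi/\cosh(\pi t/2)$ and $|\cos\theta z|^2=\frac12(\cos\theta+\cosh\theta t)$. So the modulus is at most $\sqrt{\pi/8}+o(1)$ as $\varepsilon\to0$, uniformly in $t$. Fourier inversion gives $|\int\varphi k_\varepsilon|\le1+o(1)$. Since $|k_\varepsilon|\le1$,
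$$J\ge\int(k_\varepsilon-\mathbf 1_{v<0})\,dv-1-o(1)=-\frac\gamma2-\frac14\log(1+\varepsilon^2)-1-o(1).$$
Letting $\varepsilon\to0$ proves the second claim. ∎

**Proposition 7.** *Assume (Q), and fix $0<\alpha<1$. There is a sequence of real primitive characters with*
$$L(1,\chi)\sim e^\gamma\alpha^2\ell,\qquad\mathcal L=(1-2\alpha+o(1))\ell.$$

If $Y$ is replaced by $\ell$, these characters give asymptotic equality in Theorem 1(c), and in (d) when $\alpha=\frac13$. So the constants $\frac14$ and $\frac1{27}$ are sharp apart from Littlewood's scale factor $Y/\ell\sim1/\delta$.

*Proof.* We use the classical construction of Littlewood and Chowla. By (Q) and the explicit formula, every character $\xi$ modulo $m$ satisfies
$$\sum_{n\le x}\Lambda(n)\xi(n)=\mathbf 1_{\xi\text{ principal}}\,x+O\big(x^{7/8}\log^2(mx)\big). \tag{16}$$

For large $z$, put $Q=z^z$ and $P=4\prod_{p\le z}p=Q^{o(1)}$. Choose a reduced class $b$ modulo $P$ with $b\equiv1\pmod8$, such that $(b/p)=1$ for $p\le z^\alpha$ and $(b/p)=-1$ for $z^\alpha<p\le z$.

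Average over the primes $q\equiv b\pmod P$ in $(Q,2Q]$, with weight $\log q$, and take $\chi=(q/\cdot)$. For distinct primes $p_1,p_2\in(z,z^{20}]$, (16) shows that the mean of $\chi(p_1p_2)$ is $O(Q^{-1/10})$. Hence the two sums
$$\sum_{z<p\le z^{20}}\frac{\chi(p)(\log p)^j}p\qquad(j=0,1)$$
have mean square $o(1)$. Choose $q$ for which both are $o(1)$.

By (16) and partial summation, the primes beyond $z^{20}$ contribute $o(1)$ to $\log L(1,\chi)$ and to $\mathcal L$. Mertens' theorems now give $L(1,\chi)\sim e^\gamma\alpha^2\log z$ and $\mathcal L=(1-2\alpha)\log z+O(1)$. Finally, $\log z\sim\ell$. ∎
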